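\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reference Systems, Free Energy and Thermal Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a Reference System can supply coordinates in a region whose
temperature $T$ cannot be removed. We prove that a device which tells apart
$M$ places and $N$ instants spaced by $\tau$ needs the free energy
\[
F\ \ge\ k_BT\,\ln\frac{M\sinh(\pi\hbar/k_BT\tau)}{\sinh(\pi\hbar/Nk_BT\tau)},
\]
whatever screens or coolers it contains. The bound is attained, is stable
under reading errors, and needs no ground state. It is also optimal in every
type III$_1$ factor, such as the algebra of a quantum field in a Rindler
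wedge. The Landauer and Margolus--Levitin values are its two limits. It
determines the critical temperature and radius proposed by Olkhov and, for
rigid rotation, his critical speed.
\end{abstract}

\section{Introduction}

Half a century of work has shown that the natural equilibrium states outside a
black hole, in de Sitter space and in an accelerated frame are thermal
\cite{bw,gh,se,kw}. Olkhov \cite{ol} asked what a temperature of
gravitational origin means for a Coordinate System ($CS$), whose values have
to be supplied by a material Reference System ($RS$) of clocks and meters. He
argued that such a temperature cannot be screened and spoils the instruments.
A $CS$ should then fail below some radius $r_{cr}>r_g$ and above some speed
$v_{cr}<c$. His argument is qualitative, and it leaves the critical
temperature undetermined.

Two quantitative limits bear on this question. The first concerns speed. A
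system that reaches an orthogonal state in time $\tau$ has mean energy at
least $\pi\hbar/2\tau$ above its ground state \cite{ml}. This has been
extended to $N$ states \cite{ml,ma} and to imperfect distinguishability
\cite{glm,na}. The work closest to ours is that of Cadoni, Sanna and Tuveri
\cite{cst}. They apply speed limits to a finite-dimensional system over one
thermal time $\hbar/k_BT$, and find a layer of thickness $\hbar c/2E$ above a
horizon in which a two-level record of gap $E$ cannot be resolved within that
time. The Margolus--Levitin bound does not contain the temperature, however,
and it gives nothing for a field outside a horizon, where the generator of
Killing time is unbounded below.

The second limit concerns counting. By Holevo's bound, $K$ distinguishable
states have an average free energy of at least $k_BT\ln K$, which is
Landauer's value \cite{la,ho}. Near a horizon this is a form of the Bekenstein
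bound \cite{ca,hw}. It does not contain the resolution $\tau$. Other known
limits on clocks involve different resources, such as entropy production
\cite{er}, coherence \cite{kj} or gravitational back-reaction \cite{sw,be}.

Here we find the exact joint limit set by temperature, resolution and number
of readings. To our knowledge it is new even for two instants. Section 2
proves it, and Section 3 applies it to gravity.

\section{Usage conditions at finite temperature}

We describe a region by a von Neumann algebra $\A$ with time evolution
$\alpha_t$. The algebra contains the fields, the clocks and meters, and any
screens, coolers, batteries or controllers. We say that the region has
temperature $T$ if $\A$ has a faithful normal state $\omega$ that satisfies
the KMS condition for $\alpha_t$ at $\beta=1/k_BT$. This is our only physical
assumption in this section. The simplest example is a Gibbs state
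$\omega=e^{-\beta H}/Z$.

The free energy of a normal state $\rho$ is $k_BT\,S(\rho\|\omega)$, where $S$
is Araki's relative entropy \cite{ar}. In the Gibbs case it is the excess of
energy minus $T$ times entropy over the equilibrium value. If $\rho$ is
prepared from $\omega$ by a unitary operation, it is the work done.

An $RS$ with $N\ge2$ instants, $M\ge1$ places, tick $\tau$ and error
$\eps\in[0,1]$ consists of normal states $\rho_1,\dots,\rho_M$ and positive
operators $\Pi_{mj}\in\A$, $0\le j<N$, with sum $1$, such that
\begin{equation}\label{rs}
\frac1{NM}\sum_{m,j}\rho_m\big(\alpha_{j\tau}(\Pi_{mj})\big)\ \ge\ 1-\eps .
\end{equation}
Thus one fixed measurement reports both the place $m$ and the time $j\tau$.
No cost is charged for the measurement. The cost of the $RS$ is
\[
S=\frac1M\sum_m S(\rho_m\|\omega),\qquad F=k_BT\,S .
\]
We write
\[
a=\frac{\hbar}{k_BT\tau},\qquad
\Phi_N(a)=\ln\frac{\sinh\pi a}{\sinh(\pi a/N)},\qquad B=\ln M+\Phi_N(a).
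\]

\begin{theorem}\label{t1}
Every $RS$ satisfies
\begin{equation}\label{main}
S\ \ge\ B-\eps\ln(NM)-(4+40a)\sqrt\eps\ \ge\ (1-33\sqrt\eps)\,B .
\end{equation}
For all $N,M,\tau,T$ there is a system with an $RS$ that has $\eps=0$ and
$S=B$.
\end{theorem}

Summing a geometric series gives
\begin{equation}\label{split}
k_BT\,B=E_*+k_BT\ln\Big(M\sum_{k=0}^{N-1}e^{-2\pi ak/N}\Big),\qquad
E_*=\Big(1-\frac1N\Big)\frac{\pi\hbar}{\tau}.
\end{equation}
Before the proof we note three consequences.

\begin{itemize}
\item The exact cost $k_BTB$ is strictly larger than both $k_BT\ln(NM)$ and
$E_*$, and strictly smaller than their sum. It tends to the first as
$\tau\to\infty$ and to the second as $T\to0$. For a finite-dimensional system
$F$ tends to the energy above the ground state as $T\to0$. So the theorem
contains the Margolus--Levitin bound, and with it the mean-energy bound of
\cite{cst}.

\item For $N=2$, $M=1$ we obtain a speed limit in terms of free energy. A
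state with $F\le k_BT\ln2$ never becomes orthogonal to itself. Any other state
needs the time
\[
\tau\ \ge\ \frac{\pi\hbar}{2k_BT\,\mathrm{arcosh}\big(\tfrac12e^{F/k_BT}\big)} .
\]

\item Cooling or shielding the instruments cannot evade the bound, because a
cooled or shielded instrument is just another state $\rho_m$.
\end{itemize}

The proof uses the logarithm of the relative modular operator in place of the
energy, and compares a function of it with a trigonometric polynomial. Such a
comparison underlies \cite{ml}, and our polynomial is in the spirit of the
one-sided approximations of \cite{va}.

Put $b=2\pi a$ and $\delta=b/N$. Define nodes $x_k=x_0+k\delta$, $0\le k<N$,
by $e^{x_0}=(1-e^{-b})/(1-e^{-\delta})$. Then $\sum_ke^{-x_k}=1$, and the mean
of the nodes is $\Phi=\Phi_N(a)$. Let
\[
g(y)=y-\ln y,\qquad h(x)=x+Ne^{-x}=\ln N+g(Ne^{-x}),\qquad
Y=\frac b{1-e^{-b}} .
\]
We have $1\le Y\le1+b$, $\sum_kh'(x_k)=0$ and $\sum_kh(x_k)=N(\Phi+1)$. Define
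the real functions
\begin{equation}\label{dir}
D_k(x)=\frac1N\sum_{j=0}^{N-1}e^{-i(j-\frac{N-1}2)(x-x_k)/a}
=\frac{\sin[N(x-x_k)/2a]}{N\sin[(x-x_k)/2a]} .
\end{equation}
Let $C$ be the symmetric tridiagonal $N\times N$ matrix with
\[
C_{kk}=h(x_k),\qquad C_{k,k+1}=a\sin\frac\pi N\,\sum_{l\le k}h'(x_l).
\]
Then $q=\sum_{k,l}C_{kl}D_kD_l$ is a trigonometric polynomial with period $b$
and degree at most $N-1$.

\begin{lemma}
For all real $x$ we have $q(x)\le h(x)$ and $q(x)\le\ln N+g(Y)$. The spectrum
of $C$ lies in an interval of length $3b$.
\end{lemma}

\begin{proof}
From (\ref{dir}), $D_k(x_l)$ is $1$ for $k=l$ and $0$ otherwise. Also
$D_k'(x_k)=0$ and $D'_{k\pm1}(x_k)=\pm1/(2a\sin(\pi/N))$. Hence
$q(x_k)=h(x_k)$ and
\[
q'(x_k)=\frac{C_{k,k+1}-C_{k-1,k}}{a\sin(\pi/N)}=h'(x_k).
\]
Here $C_{-1,0}=C_{N-1,N}=0$, and the case $k=N-1$ uses $\sum_lh'(x_l)=0$. So
$R=h-q$ and $R'$ vanish at every node.

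With $p=1-q'$ we have $(e^xR')'=e^x(p+p')$. The trigonometric polynomial
$p+p'$ has mean $1$ and degree at most $N-1$. It therefore has at most $2N-2$
zeros, counted with multiplicity, in a closed interval shorter than $b$. By
Rolle's theorem $R'$ has at most $2N-1$ zeros in such an interval. It already
has $N$ zeros at the nodes and $N-1$ between them.

Every point of $I=(x_0-\delta,\,x_0+b)$ lies with all the nodes in a closed
interval shorter than $b$. So these $2N-1$ zeros are simple and are the only
zeros of $R'$ in $I$. Hence the nodes are exactly double zeros of $R$. Any
further zero of $R$ in $I$ would give a further zero of $R'$. Thus $R$ does
not change sign on $I$.

Next,
\[
R(x+b)-R(x)=h(x+b)-h(x)=b-Ne^{-x}(1-e^{-b}).
\]
This increases with $x$ and vanishes at the point $x_*$ where $Ne^{-x_*}=Y$.
Since $e^{x_0-x_*}=\delta/(1-e^{-\delta})$ lies in $(1,e^\delta)$, we have
$x_0-\delta<x_*<x_0$. It follows that $R(x_0+b)>R(x_0)=0$, so $R\ge0$ on $I$.
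The interval $J=[x_*,x_*+b]$ lies in $I$, and shifting a point of $J$ by a
multiple of $b$ does not decrease $R$. Hence $R\ge0$ everywhere.

By convexity $h\le h(x_*)=\ln N+g(Y)$ on $J$. As $q$ has period $b$, this
gives the second inequality. The nodes lie in $J$, so the $C_{kk}$ lie between
$\ln N+1$ and $\ln N+g(Y)\le\ln N+1+b$. Finally
$|\sum_{l\le k}h'(x_l)|\le N$ gives $|C_{k,k+1}|\le\pi a$. The off-diagonal
part of $C$ thus has norm at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $S<\infty$. We may also assume $\eps>0$, since $\eps=0$ follows
by taking a limit. Write $K=NM$.

\emph{Step 1: the relative modular operator.} Let $\psi_m$ represent $\rho_m$
in the standard form of $\A$. The relative modular operator $\Delta_m$ of
$\omega$ and $\rho_m$ is positive, self-adjoint and injective on the closure
of $\A\psi_m$. On that space it satisfies \cite{ar,am}
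\begin{gather}
S(\rho_m\|\omega)=-\langle\psi_m,\ln\Delta_m\,\psi_m\rangle,\qquad
\|\Delta_m^{1/2}A\psi_m\|^2\le\omega(AA^*),\label{mod1}\\
\Delta_m^{-iu}A\,\Delta_m^{iu}=\alpha_{\hbar\beta u}(A)\qquad(A\in\A).\label{mod2}
\end{gather}
The KMS condition enters through (\ref{mod2}). For density matrices,
$\psi_m=\rho_m^{1/2}$ and $\Delta_m$ is the map
$\xi\mapsto\omega\xi\rho_m^{-1}$.

On the direct sum of these spaces put
\[
X=\bigoplus_m(-\ln\Delta_m-\ln M),\qquad \psi=M^{-1/2}\bigoplus_m\psi_m,\qquad
y=Ne^{-X},
\]
and let $\langle\cdot\rangle$ denote the expectation in $\psi$. By
(\ref{mod1}), $\langle X\rangle=S-\ln M$ and $\langle y\rangle\le K$.

\emph{Step 2: the readings improve the bound on $y$.} Put
$A_m=N^{-1}\sum_j\alpha_{j\tau}(\Pi_{mj})$, so that $0\le A_m\le1$. Invariance
of $\omega$ gives $\sum_m\omega(A_m)=1/N$. By (\ref{rs}) the mean of
$\rho_m(1-A_m)$ is at most $\eps$. For $s\ge0$ and complex $z,w$ one has
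$s|z|^2/(1+s)\le|z-w|^2+s|w|^2$. Using this in the spectral representation of
$\Delta_m$, as in \cite{ko}, we get for $\lambda>0$
\begin{align*}
\Big\langle\psi_m,\frac{\lambda\Delta_m}{1+\lambda\Delta_m}\psi_m\Big\rangle
&\le\|(1-A_m)\psi_m\|^2+\lambda\|\Delta_m^{1/2}A_m\psi_m\|^2\\
&\le\rho_m(1-A_m)+\lambda\,\omega(A_m).
\end{align*}
Take $\lambda=tK$, average over $m$ and divide by $t$. Together with
$\langle y\rangle\le K$ this gives
\begin{equation}\label{ybound}
\Big\langle\frac y{1+ty}\Big\rangle\le\min\Big(K,\ 1+\frac\eps t\Big),\qquad t>0 .
\end{equation}

\emph{Step 3: a lower bound on $\langle q(X)\rangle$.} Let
$\phi_j=e^{-ijX/a}\psi$ for $0\le j<N$, and let $G$ be the Gram matrix of
these unit vectors. Put $\Pi_j=\bigoplus_m\Pi_{mj}$, so that
$\sum_j\Pi_j\le1$. By (\ref{rs}) and (\ref{mod2}),
$\sum_j\langle\phi_j,\Pi_j\phi_j\rangle\ge N(1-\eps)$.

Define maps $P,Q$ on $\mathbb C^N$ by $Pe_j=\phi_j$ and $Qe_j=\Pi_j\phi_j$. By
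the Cauchy--Schwarz inequality,
$\|Q^*\xi\|^2\le\sum_j\langle\xi,\Pi_j\xi\rangle\le\|\xi\|^2$. Therefore
\[
\Gamma:=\frac1N\Tr\,G^{1/2}=\frac1N\|P\|_1\ \ge\ \frac1N\Tr\,Q^*P\ \ge\ 1-\eps ,
\]
which is a bound of Holevo--Curlander type \cite{ty}. Since $\Tr\,G=N$,
\[
\frac1N\|G-1\|_1\le\frac1N\|G^{1/2}-1\|_2\,\|G^{1/2}+1\|_2
=2\sqrt{1-\Gamma^2}\le2\sqrt{2\eps}.
\]

By (\ref{dir}), the matrix $W_{kl}=\langle D_k(X)D_l(X)\rangle$ equals
$U^*GU/N$, where $U_{jk}=N^{-1/2}e^{i(j-\frac{N-1}2)x_k/a}$ is unitary. We
have $\langle q(X)\rangle=\Tr\,CW$ and $\Tr\,C=N(\Phi+1)$. The matrix $W-1/N$
is traceless, so in $\Tr\,C(W-1/N)$ we may subtract a constant from $C$. By
the Lemma this reduces its norm to at most $3b/2$. Hence
\begin{equation}\label{low}
\langle q(X)\rangle\ \ge\ \Phi+1-3\sqrt2\,b\sqrt\eps .
\end{equation}

\emph{Step 4: an upper bound on $\langle q(X)\rangle$.} Put
$\eta=\sqrt\eps/Y$. For real $x$ let $y=Ne^{-x}$, $\bar y=\min(y,Y)$ and
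$z=y/(1+\eta y)$. Then $z\ge\bar y-\eta Y^2$. If $z\le\bar y$, then $g'\le1$
gives $g(\bar y)\le g(z)+\eta Y^2$. If $z>\bar y$, then $\bar y=Y\ge1$, and
$g(\bar y)\le g(z)$ because $g$ increases on $[1,\infty)$. The Lemma now gives
\begin{equation}\label{point}
q(x)\le\ln N+g(\bar y)\le x+\ln(1+\eta y)+\frac y{1+\eta y}+\eta Y^2 .
\end{equation}
Integrate (\ref{ybound}) over $0<t<\sqrt\eps$, splitting the range at
$t=\eps/K$. Since $\eta\le\sqrt\eps$,
\[
\langle\ln(1+\eta y)\rangle\le\eps+\sqrt\eps+\eps\ln\frac K{\sqrt\eps}
\le2\sqrt\eps+\eps\ln K .
\]
Also $\eps/\eta+\eta Y^2=2Y\sqrt\eps\le(2+2b)\sqrt\eps$. The expectation of
(\ref{point}), with (\ref{ybound}) at $t=\eta$, is therefore
\begin{equation}\label{up}
\langle q(X)\rangle\le S-\ln M+1+\eps\ln K+(4+2b)\sqrt\eps .
\end{equation}
Since $(2+3\sqrt2)\,2\pi<40$, (\ref{low}) and (\ref{up}) give the first
inequality in (\ref{main}). The second follows from $B\ge\ln K\ge\ln2$,
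$B\ge\pi a/2$ and $1+4/\ln2+80/\pi<33$.

\emph{Step 5: equality.} On $\mathbb C^N\otimes\mathbb C^M$ take
$H|k,m\rangle=(2\pi\hbar k/N\tau)|k,m\rangle$. Let $\rho_m$ be the pure state
$N^{-1/2}\sum_k|k,m\rangle$. The $NM$ states reached at the times $j\tau$ form
an orthonormal basis, so $\eps=0$. The cost is $\beta\,\Tr\,\rho_mH+\ln Z$,
which equals $B$ by (\ref{split}).
\end{proof}

We have not optimized the constants in (\ref{main}), but the order
$\sqrt\eps$ cannot be improved. Take $N=2$, $M=1$ and an equal superposition
of two levels with gap $(\pi-u)\hbar/\tau$. The best reading has
$\eps=\sin^2(u/4)$, while $S=B-2a\tanh(\pi a/2)\sqrt\eps+O(\eps)$.

Larger errors change the bound only by a factor. Suppose that each of the $NM$
cases is misread with probability at most $\eps<1/2$. Then $n$ independent
copies with a majority vote have error at most $[4\eps(1-\eps)]^{n/2}$ and
cost $nS$. Choosing $n$ so that this error is at most $66^{-2}$ gives
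$S\ge B/2n$, with $n$ depending only on $\eps$.

\section{Thermal gravity and the critical values}

Where does gravity impose such a temperature, and can the bound be approached
there? The vacuum in a Rindler wedge is a KMS state for the boosts \cite{bw}.
Under the hypotheses of \cite{se,kw}, an invariant state regular on a
bifurcate Killing horizon is KMS at the Hawking temperature. We take the KMS
property for Killing time, on a fixed background, as the precise form of
Olkhov's irremovable temperature. Theorem \ref{t1} then applies without any
model of the instruments.

The example of Step 5 is an isolated system with finitely many levels, so one
might expect a stronger bound in a quantum field theory. There is none. Under
the usual assumptions the algebra of a wedge is a factor of type III$_1$
\cite{bo}, and for these factors the bound is optimal.

\begin{theorem}\label{t2}
Let $\A$ be a type III$_1$ factor with separable predual, with any
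$(\alpha,\omega)$ as in Section 2. Fix $N,M,\tau$, and let $S_{\min}(\eps)$ be
the infimum of the cost over all $RS$ with error $\eps>0$. Then
\[
(1-33\sqrt\eps)\,B\ \le\ S_{\min}(\eps)\ \le\ B .
\]
In particular $S_{\min}(\eps)\to B$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Only the upper bound remains. We use three known facts.
\begin{itemize}
\item[(i)] Any normal state of $\A$ is a norm limit of unitary conjugates of
any other \cite{cs}.
\item[(ii)] If faithful normal states converge in norm to a faithful state,
their modular groups converge $\sigma$-strongly on each element
\cite[Ch.~IX]{ta}.
\item[(iii)] If $\varphi_n\to\varphi$ and $\omega_n\to\omega_\infty$ in norm,
and $\varphi_n\le\lambda\omega_n$ for a fixed $\lambda$, then
$S(\varphi_n\|\omega_n)\to S(\varphi\|\omega_\infty)$ \cite[Thm.~3.7]{ar}.
\end{itemize}
The use of (i) to find a finite system inside $\A$ follows the idea of
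embezzlement in \cite{ls}.

As $\A$ is of type III, we can write
$\A=\mathrm{Mat}_{NM}(\mathbb C)\otimes\mathcal N$. Let $\gamma$, $\pi_m$ and
$\Pi_{mj}$ be the Gibbs state, the pure states and the basis projections of
Step 5. Put $\omega_\infty=\gamma\otimes\omega'$, with $\omega'$ a faithful
normal state on $\mathcal N$. By (i) there are unitaries $u_n$ such that
$\omega_n=\omega(u_n\cdot u_n^*)\to\omega_\infty$ in norm. The representing
vectors in the natural cone then also converge, $\Omega_n\to\Omega_\infty$.

Let $\mathcal J$ be the modular conjugation, let
$w_m=\gamma^{-1/2}\pi_m\gamma^{-1/2}\otimes1$, and define
\[
\varphi_{n,m}(A)=\langle\Omega_n,\,A\,\mathcal Jw_m\mathcal J\,\Omega_n\rangle .
\]
Since $\mathcal Jw_m\mathcal J$ is positive and commutes with $\A$, we have
$0\le\varphi_{n,m}\le\|w_m\|\,\omega_n$. Moreover
$\varphi_{n,m}\to\pi_m\otimes\omega'$ in norm. Normalize these functionals. By
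(iii) their relative entropies with respect to $\omega_n$ tend to
$S(\pi_m\|\gamma)=B$.

Now evolve them by the modular group of $\omega_n$, rescaled as in
(\ref{mod2}), and read them with $\Pi_{mj}\otimes1$. By (ii) and Step 5 the
error tends to zero. Conjugation by $u_n$ turns this into an $RS$ for
$(\alpha,\omega)$ with the same error and the same cost.
\end{proof}

We now pass to local quantities. Let the $RS$ follow an orbit of the Killing
field. We assume that it is small enough for the red shift factor
$V=\sqrt{g_{00}}$ to be constant over the place where its free energy is
stored. The temperature, tick and free energy measured there are $T_0=T/V$
(Tolman's law), $\tau_0=V\tau$ and $F_0=F/V$. Both $a$ and $S$ keep their form
in these variables. For an exact $RS$, Theorem \ref{t1} becomes
\begin{equation}\label{loc}
F_0\ \ge\ f(T_0):=k_BT_0\Big[\ln M+\Phi_N\Big(\frac\hbar{k_BT_0\tau_0}\Big)\Big].
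\end{equation}
For error $\eps<33^{-2}$, replace $F_0$ by $F_0/(1-33\sqrt\eps)$.

By (\ref{split}), $f$ increases strictly from $(1-1/N)\pi\hbar/\tau_0$ to
infinity. For any larger $F_0$ there is thus a unique critical temperature,
\begin{equation}\label{tcr}
f(T_{cr})=F_0 .
\end{equation}
No $RS$ with these resources exists at $T_0>T_{cr}$, and the system of Step 5
provides one at every $T_0\le T_{cr}$. We assume $T<T_{cr}$ below.

The first case considered in \cite{ol} is the approach to the surface of
infinite red shift. Outside a Schwarzschild black hole $V^2=1-r_g/r$, so a
static $RS$ requires
\[
r\ \ge\ r_{cr}=\frac{r_g}{1-T^2/T_{cr}^2} .
\]
At proper distance $\ell$ from a Rindler horizon,
$k_BT_0=\hbar c/2\pi\ell$, and (\ref{loc}) reads
\begin{equation}\label{rind}
\frac{2\pi F_0\ell}{\hbar c}\ \ge\
\ln\frac{M\sinh(2\pi^2\ell/c\tau_0)}{\sinh(2\pi^2\ell/Nc\tau_0)} .
\end{equation}
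This sharpens the Bekenstein-type bound $2\pi F_0\ell/\hbar c\ge\ln(NM)$ for
every finite tick. Unlike the layer of \cite{cst}, the excluded layer applies
to every device, including one made of the field itself, and to every tick
length.

Formula (\ref{loc}) also shows how the coordinates are lost. Let
$\mu=F_0/k_BT_0-\ln(NM)$. Since
$\Phi_N(a)=\ln N+\pi^2a^2(1-N^{-2})/6+O(a^4)$, the shortest possible tick
diverges as
\[
\tau_0^{\min}\ \sim\ \frac{\pi\hbar}{k_BT_0}\sqrt{\frac{1-N^{-2}}{6\mu}},
\qquad\mu\to0^+ .
\]

The second case is high speed. Consider an equilibrium state in a rigidly
rotating cavity that lies inside the light cylinder \cite{do}. It is KMS for
the co-rotating time. An $RS$ carried round at speed $v$ has
$V=(1-v^2/c^2)^{1/2}$, which reproduces the temperature law used in \cite{ol}.
Hence
\[
v\ \le\ v_{cr}=c\,\sqrt{1-T^2/T_{cr}^2} .
\]
For uniform motion through a bath at rest, the state is not KMS in the moving
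frame \cite{cm,s2}. Theorem \ref{t1} does not apply there, and we do not
establish a critical speed in that case.

As an example take $N=2$, $M=1$, $F_0=1$ eV and
$\tau_0=\pi\hbar/F_0\approx2$ fs. Equation (\ref{tcr}) becomes $w^3=w^2+1$
with $w=e^{F_0/2k_BT_{cr}}$, so $T_{cr}\approx1.5\times10^4$ K. The layer
excluded by (\ref{rind}) is about $24$ nm thick. With the value $T=2.7$ K used
in \cite{ol}, one finds $r_{cr}-r_g\approx3\times10^{-8}\,r_g$ and
$c-v_{cr}\approx1.6\times10^{-8}\,c$.

\section{Conclusions}

An equilibrium temperature does limit the use of a $CS$, and Theorem \ref{t1}
gives the limit exactly. It also corrects the picture of \cite{ol} in one
respect. Temperature alone sets no smallest time scale, since by Theorem
\ref{t2} any tick can be reached, with arbitrarily small error, at finite
cost. The critical temperature, radius and speed depend on the free energy
available, through (\ref{tcr}).

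Several questions remain open. What is the exact cost at a fixed nonzero
error? Can the devices of Theorem \ref{t2}, which we have not localized, be
confined to a small laboratory? How does the bound change when the
gravitational field of the $RS$ itself is included?

\end{document}
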